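\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem,hyperref}

\newcommand{\real}{\mathds R}
\newcommand{\rd}{{\mathds R^d}}
\newcommand{\nat}{\mathds N}
\newcommand{\Zz}{\mathds Z}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\scalp}[2]{\langle #1,\,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\begin{document}
\allowdisplaybreaks

\title[Regularity inherited from L\'evy noise]{SDEs inherit Densities, but not the Strong Feller Property, from Additive L\'evy Noise}
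\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{L\'evy process; absolute continuity; strong Feller property; local coupling property; entropy.}
\subjclass[2020]{60H10; 60G51; 60J35; 60G30.}

\begin{abstract}
Let $Z$ be a L\'evy process in $\rd$ such that $Z_t$ has a density for every $t>0$ or, equivalently, such that $Z$ is strong Feller. We prove that for every $C^2$ drift $b$ the solution of $dX_t=b(X_t)\,dt+dZ_t$ has a density at all positive times and from every starting point. No condition on the L\'evy measure and no non-degeneracy of the drift are needed. The strong Feller property, however, is not inherited. It can be destroyed by a $C_b^\infty$ drift in the plane and by a $C_b^1$ drift on the line, and then no coupling brings nearby solutions together quickly. A smooth time-dependent drift can even destroy the density.
\end{abstract}

\maketitle

The usual couplings for stochastic differential equations (SDEs) with jumps exploit some structure of the L\'evy measure, such as rotational symmetry or an overlap with its own translates, see \cite{BSW,Maj,LW}. Liang, Schilling and Wang \cite{LSW} have placed these constructions in a common framework, and they deduce the strong Feller property from integral tests on the L\'evy measure. For the noise alone, no structure is required. By a theorem of Hawkes \cite{Ha}, a L\'evy process $Z$ is strong Feller if, and only if,
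\begin{equation}\label{AC}\tag{AC}
    \text{the law of $Z_t$ is absolutely continuous for every $t>0$.}
\end{equation}
Alishahi and Salavati \cite{AS} showed that this is also equivalent to the \emph{local coupling property}, which says that two copies with nearby starting points can be made to meet quickly with high probability. One would like to know whether \eqref{AC} alone is enough for an SDE.

We study this question for the equation
\begin{equation}\label{sde}
    dX_t=b(X_t)\,dt+dZ_t,\quad X_0=x\in\rd,
\end{equation}
where $b$ is locally Lipschitz and $Z$ is a L\'evy process with L\'evy measure $\nu$ and a possibly vanishing Gaussian covariance $Q$. Solutions are always assumed not to explode. We write $X^x$ for the solution and $P_t(x,\cdot)$ for the law of $X^x_t$. The local coupling property at $x$ amounts to
\begin{equation}\label{LC}
    \lim_{y\to x}\|P_t(y,\cdot)-P_t(x,\cdot)\|_{\mathrm{Var}}=0\quad\text{for all $t>0$},
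\end{equation}
and it holds for all $x$ exactly when $(P_t)_{t\geq0}$ is strong Feller, see \cite[Remark 3.2]{LSW}.

The answer has two parts. First, \emph{densities are inherited}: if \eqref{AC} holds and $b\in C^2$, then every $P_t(x,\cdot)$, $t>0$, is absolutely continuous (Theorem~\ref{T1}). On the line this is due to Nourdin and Simon \cite{NS}, who asked for the optimal condition on the driving process in higher dimensions. Secondly, \emph{the strong Feller property is not inherited}, not even for smooth bounded drifts (Theorem~\ref{T2}). Thus no coupling method, Markovian or otherwise, can cover all strong Feller noises.

\begin{notation}
We write $|A|$ for the Lebesgue measure of a subset $A$ of a Euclidean space; on the space $\{0\}$ this is the counting measure. $C_b^k$ consists of the $C^k$ functions whose derivatives of order $0,\dots,k$ are bounded, and $\|\cdot\|_{C^k}$ is the largest of the corresponding supremum norms. $\nabla b$ is the Jacobian matrix of $b$.
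\end{notation}

\section{An entropy estimate for SDEs with additive L\'evy noise}\label{sec1}

Under \eqref{AC} the L\'evy measure may be purely atomic, or live on a curve, and its mass may diverge arbitrarily slowly at the origin. In this section we show that a solution is nevertheless unable to stay on a hypersurface.

Assume that $Z$ satisfies \eqref{AC} and has bounded jumps. Points of $\real^{2d}$ are written as $y=(x,p)$. Let $G:\real^{2d}\to\real^{2d}$ be bounded and Lipschitz continuous with constant $\ell$, and let
\begin{equation}\label{ext}
    dY_t=G(Y_t)\,dt+(dZ_t,0),\quad Y_0=y_0.
\end{equation}

\begin{proposition}\label{P:tan}
Let $F\in C^1(\real^{2d})$. Almost surely, $\nabla_xF(Y_s)$ vanishes on every open subinterval of $(0,1)$ on which $F(Y_s)$ vanishes.
\end{proposition}

For a random vector $S=(S',S'')\in\rd\times\rd$ with a bounded density $f$ and finite variance, the entropy $h(S)=-\int f\log f$ and the conditional entropy $h(S'\mid S'')=h(S)-h(S'')$ are finite. The next lemma says that the noise produces a lot of entropy as long as $S$ charges a thin set. Its first step is the inequality of Kaimanovich and Vershik \cite{KV}, see \cite{Mad} for the continuous version. The idea of playing this inequality against a bounded supply of entropy is familiar from additive combinatorics and from \cite{Ho}.

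\begin{lemma}\label{L:ent}
Let $S$ be as above, independent of $Z$, with $\Ee|S|^2\leq M$. Let $O\subset\real^{2d}$ be a Borel set such that $|\{x:(x,p)\in O\}|\leq v\leq1$ for all $p$. If $r,\eps>0$ and $r/\eps\in\nat$, then
\[
    h\big(S+(Z_\eps,0)\big)-h(S)\geq\frac{\eps}{2r}\Big(\Pp(S\in O)\log\frac1v-C\Big),
\]
where $C$ depends only on $d$, $M$ and the law of $Z_r$.
\end{lemma}
\begin{proof}
Set $\zeta_k=(Z_{k\eps}-Z_{(k-1)\eps},0)$ and $S_k=S+\zeta_1+\dots+\zeta_k$. The data processing inequality for the mutual information $I$ gives
\[
    h(S_k)-h(S_{k-1})=I(\zeta_k;S_k)\leq I(\zeta_k;S+\zeta_k)=h(S_1)-h(S).
\]
Summing over $k\leq r/\eps$, we get
\begin{equation}\label{e:KV}
    h(S_1)-h(S)\geq\frac\eps r\big[h(S'+Z_r\mid S'')-h(S'\mid S'')\big].
\end{equation}
By \eqref{AC}, the law of $Z_r$ is the average of two probability measures, one of which has a density bounded by some constant $K$. Entropy is concave in the law, and the entropy of an independent sum is at least that of either summand. Therefore
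\begin{equation}\label{e:mix}
    h(S'+Z_r\mid S'')\geq-\tfrac12\log K+\tfrac12h(S'\mid S'').
\end{equation}
Finally, let $\gamma\leq 1$ be the standard normal density on $\rd$. For every $p$, the function $g(x,p)=\frac12\big(v^{-1}\I_O(x,p)+\gamma(x)\big)$ is a sub-probability density in $x$. By Gibbs' inequality,
\begin{equation}\label{e:gibbs}
    h(S'\mid S'')\leq-\Ee\log g(S)\leq\log2-\Pp(S\in O)\log\frac1v-\Ee\log\gamma(S').
\end{equation}
The assertion follows from \eqref{e:KV}--\eqref{e:gibbs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tan}]
The set $\{F=0,\,\nabla_xF\neq0\}$ is a countable union of compact sets $\Sigma$, each of which lies in a bounded open cube where some $|\partial_{x_i}F|$ is bounded away from zero. Since $Y$ is right-continuous, it is enough to prove that $\int_0^1\Pp(Y_s\in\Sigma)\,ds=0$ for such a set $\Sigma$.

Let $U$ be uniform on $[0,1]^{2d}$ and independent of $Z$, and let $Y^\delta$ solve \eqref{ext} with the initial value $y_0+\delta U$. By Gronwall's lemma, $|Y_s^\delta-Y_s|<c_0\delta$ for $s\leq1$, where $c_0=2de^\ell$. Denote by $O_\delta$ the open $c_0\delta$-neighbourhood of $\Sigma$. For small $\delta$ it lies in the cube, and $|F|$ is bounded on it by a multiple of $\delta$. Hence $|\{x:(x,p)\in O_\delta\}|\leq c_1\delta$ for all $p$.

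Fix $r$ with $1/r\in\nat$, and take $\eps$ such that $r/\eps\in\nat$ and $\eps\ell\leq\frac12$. Consider the Euler scheme
\[
    \widehat Y_0=y_0+\delta U,\quad S_j=\widehat Y_j+\eps G(\widehat Y_j),\quad \widehat Y_{j+1}=S_j+(Z_{(j+1)\eps}-Z_{j\eps},0),\quad 0\leq j<1/\eps.
\]
These random vectors have bounded densities, and their second moments are bounded uniformly in $j$, $\eps$ and $\delta\leq1$. The map $y\mapsto y+\eps G(y)$ is bi-Lipschitz with Jacobian at least $(1-\eps\ell)^{2d}$, so $h(S_j)\geq h(\widehat Y_j)-4d\ell\eps$. With Lemma~\ref{L:ent} we obtain
\[
    h(\widehat Y_{j+1})-h(\widehat Y_j)\geq\frac{\eps}{2r}\,\Pp(S_j\in O_\delta)\log\frac1\delta-C_r\eps,
\]
where $C_r$ does not depend on $j,\eps,\delta$. We have $h(\widehat Y_0)=-2d\log\frac1\delta$, while $h(\widehat Y_{1/\eps})$ is bounded above because of the moment bound. Summation over $j$ yields
\[
    \eps\sum_{j<1/\eps}\Pp(S_j\in O_\delta)\leq4dr+\frac{C_r'}{\log(1/\delta)}.
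\]
As $\eps\to0$, $S_{\lfloor s/\eps\rfloor}\to Y_s^\delta$ a.s.\ for each $s<1$. Since $O_\delta$ is open, Fatou's lemma shows that
\[
    \int_0^1\Pp(Y_s\in\Sigma)\,ds\leq\int_0^1\Pp(Y^\delta_s\in O_\delta)\,ds\leq4dr+\frac{C_r'}{\log(1/\delta)}.
\]
Let first $\delta\to0$ and then $r\to0$.
\end{proof}

\section{Variations of the noise with a fixed endpoint}\label{sec2}

Throughout this section $b$ is a $C^2$ function with compact support, \eqref{AC} holds, and
\begin{equation}\label{e:LI}
    Z_t=Q^{1/2}B_t+\int_0^t\!\!\int z\,\widetilde N(ds,dz),\qquad\nu(\{|z|>1\})=0,
\end{equation}
with a Brownian motion $B$ and a compensated Poisson random measure $\widetilde N$. We fix $x$ and write $X=X^x$. The derivative of the flow is the invertible matrix $J_s$ given by $\dot J_s=\nabla b(X_s)J_s$, $J_0=\operatorname{id}$. Define
\[
    W_t=\operatorname{span}\big\{J_s^{-1}\big(b(X_s)-b(X_{s-})\big),\ J_s^{-1}\nabla b(X_s)Q^{1/2}e\;:\;0<s<t,\ e\in\rd\big\}.
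\]
These random subspaces are adapted and increase with $t$. As in Bismut's proof \cite{Bi} of H\"ormander's theorem, Blumenthal's zero--one law shows that $W:=\bigcap_{t>0}W_t$ is a.s.\ a \emph{deterministic} subspace. For reasons of dimension,
\[
    \theta:=\sup\{t\leq1:W_t=W\}>0\quad\text{a.s.}
\]
Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto $W$ and $W^\perp$. We will see that $X_t$ is spread out along $W$ even if $Z_t$ is given, and that $X_t$ is just a translate of $Z_t$ in the other directions.

\subsection{Moving the jump times: the directions in $W$}
Differentiation with respect to jump times belongs to the stratification method \cite{DLS}. It was developed for SDEs by Kulik \cite{Ku1,Ku2} and by Nourdin and Simon \cite{NS}. We need the following conditional version.

\begin{lemma}\label{L:move}
Let $t>0$ satisfy $\exp(t\|\nabla b\|_\infty)<2$. If $x_m\to x$, $c_m\in W^\perp$, and $A_m\subset\rd$ are Borel sets with $|A_m|\to0$, then
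\[
    \lim_{m\to\infty}\Pp\big(X_t^{x_m}\in A_m,\ \Pi^\perp X_t^{x_m}=c_m+\Pi^\perp Z_t\big)=0.
\]
\end{lemma}
\begin{proof}
On the event in question, $\Pi X_t^{x_m}$ belongs to the random set
\[
    D_m=\{w\in W:c_m+\Pi^\perp Z_t+w\in A_m\}.
\]
For $\eta>0$, the inequality $|D_m|>\eta$ confines $\Pi^\perp Z_t$ to a set of measure at most $|A_m|/\eta$. By \eqref{AC}, $|D_m|\to0$ in probability. Passing to subsequences, we may assume that the convergence is almost sure.

On $[0,t]$ we use the expansion $Q^{1/2}B_s=\frac stQ^{1/2}B_t+\sum_j\gamma_jf_j(s)$. The $\gamma_j$ are independent standard normal variables, independent of $B_t$, and the $f_j$ run through non-zero multiples of $\sin(\pi ks/t)Q^{1/2}e_i$, $k\geq1$, $i\leq d$. For $n\in\nat$ write
\[
    Z_s=Z_s^{(n)}+\sum_{i\leq N_n}z_i\I_{[T_i,t]}(s)+\sum_{j\leq n}\gamma_jf_j(s),\quad s\leq t,
\]
where $z_1,\dots,z_{N_n}$ are the jumps of size greater than $1/n$, listed in random order. Let $\mathcal R_n$ be the $\sigma$-algebra generated by $Z^{(n)}$, $N_n$ and the $z_i$. Given $\mathcal R_n$, the vector $u=((T_i),(\gamma_j))$ has independent uniform and normal components, and so it has a bounded density. Note that $Z_t$, and hence $D_m$, is $\mathcal R_n$-measurable.

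Condition on $\mathcal R_n$ and write $X_t^y=F(y,u)$. By Gronwall's lemma, $X_t^y-Z_t$ is a Lipschitz function of the path $Z\in L^1[0,t]$; thus $F$ is Lipschitz in $u$. Call $u$ \emph{regular} if the $T_i$ are distinct continuity points of $Z^{(n)}$ in $(0,t)$. Almost every $u$ is regular. At a regular point, a small delay of the $i$th jump replaces the velocity $b(X_{T_i})$ by $b(X_{T_i-})$ for the length of the delay, up to an error of smaller order. From this and the variation of constants formula we get
\begin{align*}
    \partial_{T_i}F(x,u)&=-J_tJ_{T_i}^{-1}\big(b(X_{T_i})-b(X_{T_i-})\big),\\
    \partial_{\gamma_j}F(x,u)&=J_t\int_0^tJ_s^{-1}\nabla b(X_s)f_j(s)\,ds.
\end{align*}
The same formulae hold for every starting point. They show that $\nabla_uF(y,u)\to\nabla_uF(x,u_0)$ if $y\to x$ and regular points $u$ tend to a regular point $u_0$.

Since the sine system is complete and $X$ is right-continuous, the range of $\nabla_uF(x,u)$ increases to $J_tW_t\supset J_tW$ as $n\to\infty$. Moreover, $\Pi J_tW=W$ because $\|J_t-\operatorname{id}\|<1$. Hence the event $\Omega_n$ that $u$ is regular and $\Pi\nabla_uF(x,u)$ has rank $k:=\dim W$ satisfies $\Pp(\Omega_n)\to1$.

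Let $u_0$ have these two properties, and select $k$ coordinates of $u$ for which the corresponding block of $\Pi\nabla_uF(x,u_0)$ is invertible. On a small open cube around $u_0$ and for all large $m$, the Lipschitz map $\Pi F(x_m,\cdot)$ has a gradient which is a.e.\ close to $\Pi\nabla_uF(x,u_0)$. As a function of the selected coordinates it is therefore bi-Lipschitz, uniformly in $m$ and in the other coordinates. The points $u$ of the cube with $\Pi F(x_m,u)\in D_m$ thus form a set of measure at most $C|D_m|\to0$. Countably many cubes cover all such $u_0$, and we conclude that $\Pp(\Omega_n,\,\Pi X_t^{x_m}\in D_m\mid\mathcal R_n)\to0$ a.s.\ as $m\to\infty$. Take expectations and let $n\to\infty$.
\end{proof}

\subsection{A conservation law: the directions in $W^\perp$}
The next lemma is the core of the argument. It is here that we use that $b$ does not depend on time.

\begin{lemma}\label{L:cons}
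Almost surely, $\Pi^\perp b(X_s)=\Pi^\perp b(x)$ for all $s<\theta$.
\end{lemma}
\begin{proof}
Fix $p_0\in W^\perp$ and set $p_s=(J_s^{-1})^\top p_0$ and $q_s=\nabla b(X_s)^\top p_s$. Then $\dot p_s=-q_s$, and both processes are bounded by a constant on $[0,1]$. On this interval $Y_s=(X_s,p_s)$ solves an equation of the form \eqref{ext}: take for $G$ the field $(x',p)\mapsto(b(x'),-\nabla b(x')^\top p)$, cut off for large $|p|$. It is Lipschitz continuous since $b\in C^2$.

Let $H(x',p)=\scalp{p}{b(x')}$, so that $\nabla_xH(Y_s)=q_s$. The definitions of $W_t$ and $\theta$ give
\begin{equation}\label{e:nojump}
    H(Y_s)=H(Y_{s-})\quad\text{and}\quad Q^{1/2}q_s=0,\qquad0<s<\theta.
\end{equation}
Proposition~\ref{P:tan}, applied to the components of $Q\nabla_xH$, shows that $Q\nabla_x^2H(Y_s)=0$ on $(0,\theta)$. Consequently, the Brownian motion does not contribute to It\^o's formula for $H(Y_t)$ before time $\theta$. The two drift terms $\scalp{q_s}{b(X_s)}$ and $\scalp{\dot p_s}{b(X_s)}$ cancel. We are left with
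\begin{equation}\label{e:ito}
    H(Y_t)-H(Y_0)=\int_0^t\!\!\int\scalp{q_{s-}}{z}\,\widetilde N(ds,dz)-\sum_{s\leq t}\scalp{q_{s-}}{\Delta Z_s},\qquad t<\theta.
\end{equation}

By \eqref{e:nojump} and Taylor's formula, $|\scalp{q_{s-}}{\Delta Z_s}|\leq C|\Delta Z_s|^2$ for $s<\theta$. The stopping times
\[
    \tau_k=1\wedge\inf\Big\{t:\sum_{s\leq t}|\scalp{q_{s-}}{\Delta Z_s}|\geq k\Big\}
\]
therefore satisfy $\sup_k\tau_k\geq\theta$. As the summands are bounded, the compensation formula gives $\Ee\int_0^{\tau_k}\!\int|\scalp{q_s}{z}|\,\nu(dz)\,ds<\infty$. Hence the right-hand side of \eqref{e:ito} equals $-\int_0^t\int\scalp{q_s}{z}\,\nu(dz)\,ds$, and for a.e.\ $s<\theta$ the vector $q_s$ belongs to the linear space
\[
    V=\Big\{q\in\rd:\int|\scalp qz|\,\nu(dz)<\infty\Big\}.
\]
Choose $c\in\rd$ such that $\int\scalp qz\,\nu(dz)=\scalp qc$ for all $q\in V$. Then
\[
    H(Y_t)-H(Y_0)=-\int_0^t\scalp{q_s}{c}\,ds=\scalp{p_t-p_0}{c},\qquad t<\theta.
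\]
In other words, the deterministic function
\[
    F(x',p)=\scalp{p}{b(x')-c}-\scalp{p_0}{b(x)-c}
\]
vanishes along $Y$ on $[0,\theta)$. A second application of Proposition~\ref{P:tan} yields $q_s=\nabla_xF(Y_s)=0$ on $(0,\theta)$. So $p_s=p_0$ there, and $F(Y_s)=0$ becomes $\scalp{p_0}{b(X_s)}=\scalp{p_0}{b(x)}$. Let $p_0$ run through a basis of $W^\perp$.
\end{proof}

\section{Regularity of SDEs with general additive L\'evy noise}\label{sec3}

We return to the general equation \eqref{sde}.

\begin{theorem}\label{T1}
Let $Z$ be a L\'evy process in $\rd$ satisfying \eqref{AC}, and let $b\in C^2(\rd,\rd)$.
\begin{enumerate}[label=\textup{\alph*)}]
\item For all $x\in\rd$ and $t>0$, the measure $P_t(x,\cdot)$ is absolutely continuous.
\item The local coupling property \eqref{LC} holds on a dense $G_\delta$ subset of $\rd$.
\item Assume that for every $p\in\rd$ the function $\scalp pb$ either is constant or has only level sets of measure zero. Then $(P_t)_{t\geq0}$ is strong Feller.
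\end{enumerate}
\end{theorem}

\begin{remark}
a) Taking $b=0$, we see that \eqref{AC} is necessary and sufficient for all equations \eqref{sde} with $C^2$ drift to have densities. Part a) also implies that every invariant measure is absolutely continuous. The assumption in c) holds, for instance, if $\det\nabla b\neq0$ almost everywhere.

\medskip\noindent
b) For $d=1$, part a) is contained in \cite[Theorem B and Proposition 4]{NS}, where $b\in C^1$ suffices and $t$ may be fixed. The multidimensional problem is raised in \cite[Section 3]{NS}. The closest results for $d\geq2$ that we know of require a non-degenerate drift. Simon \cite{Si} treats invertible linear drifts. Kulik \cite[Section 1.2]{Ku1} obtains densities and the strong Feller property if $\nu(\{z:\scalp{p}{b(y+z)-b(y)}\neq0\})=\infty$ for all $y$ and all $p\neq0$. Neither result needs \eqref{AC}.

\medskip\noindent
c) If $d\geq2$ and $\nu$ is rotationally symmetric, then \eqref{AC} holds as soon as $\nu$ is infinite, by \cite[Theorem 27.7]{Sa}. No integral test is needed in this case. On the other hand, \cite[Theorem 3.1]{LSW} admits rougher drifts and gives an explicit modulus of continuity.

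\medskip\noindent
d) We do not know whether part a) remains true for $C^1$ drifts if $d\geq2$, or whether it has a version for one fixed time.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $x$. Let $\omega(t)$ be the supremum of $\limsup_mP_t(x_m,A_m)$ over all sequences $x_m\to x$ and all Borel sets with $|A_m|\to0$. Let $\sigma(t)$ be the same supremum with $x_m\equiv x$. This is the mass of the singular part of $P_t(x,\cdot)$.

Both functions are non-increasing. Indeed, for a fixed path of $Z$ the map $y\mapsto X_s^y$ is locally bi-Lipschitz on the open set where it is defined. This shows that $P_s(y,\cdot)$ is weakly continuous in $y$. By Fubini's theorem it also shows that $P_s(\cdot,A)=0$ a.e.\ if $|A|=0$. Consequently, $|A_m|\to0$ implies $P_s(\cdot,A_m)\to0$ in $L^1_{\mathrm{loc}}$. For $R,\eta>0$ the sets $A_m'=\{|y|\leq R:P_s(y,A_m)>\eta\}$ thus satisfy $|A_m'|\to0$, and
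\[
    P_{t+s}(x_m,A_m)\leq P_t(x_m,A_m')+\eta+P_t(x_m,\{|y|>R\}).
\]
By tightness, the last term tends to $0$ as $R\to\infty$, uniformly in $m$. This proves the monotonicity.

It is therefore enough to study $\sigma(0+)$ and $\omega(0+)$. These limits do not change if we delete the jumps of $Z$ of size greater than $1$, move the linear part of $Z$ into $b$, and cut off $b$ outside a ball centred at $x$. Condition \eqref{AC} is preserved, since the law of $Z_t$ dominates a positive multiple of the law of the truncated variable. So we may work in the setting of Section~\ref{sec2}.

\medskip\noindent
a) By Lemma~\ref{L:cons}, we have $\Pi^\perp X_t=\Pi^\perp(x+tb(x))+\Pi^\perp Z_t$ on $\{t<\theta\}$. Lemma~\ref{L:move} gives $\sigma(t)\leq\Pp(\theta\leq t)$ for small $t$. Hence $\sigma(0+)=0$.

\medskip\noindent
b) By a), we can regard $P_t(y,\cdot)$ as an element of $L^1(\rd)$. For $g\in L^1(\rd)$, weak continuity makes $y\mapsto\|P_t(y,\cdot)-g\|_{L^1}$ lower semicontinuous, and hence continuous at each point of a dense $G_\delta$ set. Intersect these sets over a countable dense family of functions $g$ and over $t=1,\frac12,\frac13,\dots$ If $x$ lies in the intersection, then
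\[
    \limsup_{y\to x}\|P_t(y,\cdot)-P_t(x,\cdot)\|_{L^1}\leq2\inf_g\|P_t(x,\cdot)-g\|_{L^1}=0
\]
for these $t$. The total variation distance decreases in $t$, and \eqref{LC} follows.

\medskip\noindent
c) Let $p\in W^\perp$. For small $t$, Lemma~\ref{L:cons} shows that, with positive probability, $X_t$ is close to $x$ and lies in the level set of $\scalp pb$ through $x$. By a), this level set has positive measure, also for the original drift. The assumption now implies that $\Pi^\perp b$ is constant on a ball around $x$. For $x_m\to x$ we get $\Pi^\perp X_t^{x_m}=\Pi^\perp(x_m+tb(x))+\Pi^\perp Z_t$, unless $X^{x_m}$ has left this ball by time $t$. Lemma~\ref{L:move} yields $\omega(0+)=0$.

Thus $\omega(t)=0$ for all $t>0$ for the original equation. Given $\eta>0$, there is $\delta>0$ such that $P_t(y,A)<\eta$ whenever $|y-x|<\delta$ and $|A|<\delta$. By Lusin's theorem, a Borel function $f$ with $|f|\leq1$ agrees outside such a set $A$ with a continuous function $g$, $|g|\leq1$. Then $|P_tf-P_tg|\leq2\eta$ near $x$, and $P_tg$ is continuous. Hence $P_tf$ is continuous at $x$.
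\end{proof}

\section{Failure of local coupling \& time-dependent drifts}\label{sec4}

The exceptional set in Theorem~\ref{T1}.b) need not be empty, and part a) breaks down for non-autonomous equations.

\begin{theorem}\label{T2}
Let $\eps\in(0,\frac12)$.
\begin{enumerate}[label=\textup{\alph*)}]
\item There exist a pure jump L\'evy process $Z$ in $\real^2$ satisfying \eqref{AC}, a drift $b\in C_b^\infty$, a Borel set $A$ and points $x_n\to0$ such that
\begin{equation}\label{e:fail}
    P_t(0,A)\leq\eps\quad\text{and}\quad P_t(x_n,A)\geq1-\eps\qquad\text{for all $n\in\nat$ and $0<t\leq1$}.
\end{equation}
\item The same holds on $\real$, with a subordinator $Z$ and a drift $b\in C_b^1$.
\item There exist a subordinator $Z$ satisfying \eqref{AC}, a function $b\in C_b^\infty(\real\times\real)$, a point $x$ and a null set $A\subset\real$ such that the solution of $dX_t=b(t,X_t)\,dt+dZ_t$, $X_0=x$, satisfies $\Pp(X_1\in A)\geq1-\eps$.
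\end{enumerate}
\end{theorem}

\begin{remark}
a) Because of \eqref{e:fail}, under every coupling the solutions from $0$ and $x_n$ are still apart at time $1$ with probability at least $1-2\eps$. In particular, the integral test of \cite[Theorem 3.1.b)]{LSW} cannot be relaxed to \eqref{AC}. By adding independent coordinates, part a) extends to all $d\geq2$.

\medskip\noindent
b) Part c) shows that Theorem~\ref{T1}.a) cannot be proved by any method which applies equally to time-dependent drifts.
\end{remark}

The mechanism is as follows. Consider two digits $d',d''$ of the position in a large base, $d''$ being much less significant than $d'$. A jump of type $0$ adds a random digit to $d'$, and a jump of type $1$ adds the same random digit to $d'$ and $d''$. One jump of each type makes the pair uniform, which will give \eqref{AC}. However, a jump of type $\sigma$ preserves $d''-\sigma d'$, and between two jumps a very small drift can turn one of these invariants into the other. The drift cannot foresee the types, so we provide a pair of digits for every possible sequence of types.

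\subsection{A building block: finitely many scales}
Let $r,c>0$. An \emph{$(r,c)$-mixer} is a compound Poisson process $L$ of rate $2c$ with jumps in $(0,r)$, together with a number $r^*$ such that $r/r^*\in\nat$ and the following holds. If $r^*/r'\in\nat$, and $\bar L$ is obtained by rounding each jump of $L$ down to a multiple of $r'$, then for all $t>0$ the law of $\bar L_t$ modulo $r$ dominates $1-2e^{-ct}$ times the uniform distribution on $r'\Zz/r\Zz$.

Building infinitely divisible laws digit by digit is a classical device, cf.\ \cite[Section 27]{Sa}.

\begin{lemma}\label{L:mix}
Let $L^n$, $n\in\nat$, be independent $(r_n,n)$-mixers with $r_n^*/r_{n+1}\in\{2,3,\dots\}$, and let $\bar L^n$ be the rounding of $L^n$ to multiples of $r_{n+1}$. Then $\sum_n\bar L^n$ is a subordinator which satisfies \eqref{AC}.
\end{lemma}
\begin{proof}
The series converges since $\Ee\bar L_t^n\leq2ntr_n$ and $r_{n+1}\leq r_n/2$. Fix $t>0$ and, for large $k$, set $a_k=\prod_{n\geq k}(1-2e^{-nt})$. By independence, the law of $\sum_{n=k}^m\bar L_t^n$ modulo $r_k$ dominates $a_k$ times the uniform distribution on $r_{m+1}\Zz/r_k\Zz$. Letting $m\to\infty$, we see that the law of $\sum_{n\geq k}\bar L^n_t$ has singular mass at most $1-a_k$. Adding independent summands does not increase the singular mass, and $a_k\to1$.
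\end{proof}

\begin{proposition}\label{P:block}
Let $r,c,v>0$, $\eta\in(0,1)$ and $k\in\nat$. Let $C_t=vt+K_t$, where $K$ is zero or an increasing compound Poisson process. Then there exist
\begin{itemize}
\item an $(r,c)$-mixer $L$ independent of $K$, and a point $\xi\in[0,r)\cap r^*\Zz$,
\item a closed $r$-periodic set $S\subset\real$ with $|S\cap[0,r]|\leq\eta r$,
\item a function $\beta\in C_b^\infty(\real^2)$ with $\|\beta\|_{C^k}\leq\eta$, which is $r$-periodic in its second variable and vanishes outside $\real\times S$,
\end{itemize}
and a number $\delta\in(0,1)$, such that with probability greater than $1-\eta$ both of the following hold.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\dist(L_t,S)>\delta$ for all $t\leq1$.
\item For all measurable $e_1,e_2:[0,1]\to[-\delta,\delta]$, the solution of
\begin{equation}\label{e:block}
    Y_t=\xi+L_t+e_2(t)+\int_0^t\beta\big(C_s+e_1(s),Y_s\big)\,ds
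\end{equation}
lies in $S$ for all $t\leq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: Gates.} We call $C$ the clock. The jump times of $L$ are taken from two independent Poisson processes of rate $c$, independent of $K$; accordingly, each jump has \emph{type} $0$ or $1$. Choose $N\in\nat$ and disjoint intervals $[g_j,g_j+\gamma]$, $0<g_1<\dots<g_M$, called \emph{gates}, such that with probability greater than $1-\eta/2$:
\begin{enumerate}[label=(\roman*)]
\item $L$ has at most $N$ jumps in $[0,1]$;
\item no gate contains $C_1$, or a value $C_{T-}$ or $C_T$ where $T\leq1$ is a jump time of $K$ or $L$;
\item the clock visits a gate between any two jumps of $L$ in $[0,1]$.
\end{enumerate}
To do so, take a dense sequence in $(0,\infty)$ which avoids the atoms of the countably many random variables in (ii). Let the $g_j$ be its first $M$ terms, with $M$ large, and then make $\gamma$ small. In this way the gates can also be kept away from any prescribed finite set. By (ii), a gate which is visited at all is traversed completely, at speed $v$ and without any jump of $K$ or $L$.

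\medskip\noindent
\emph{Step 2: Registers and jumps.} A \emph{word of level} $l\in\{0,\dots,M\}$ is a sequence $w=(w_0,\dots,w_l)\in\{0,1\}^{l+1}$. To each word we assign two consecutive integers $w'$ and $w''=w'+1$, called its \emph{registers}. We do this so that the registers enumerate $\{1,\dots,I\}$ and words of lower level have smaller registers. Choose an even integer $q>4N$ and $\kappa\in(0,\frac14)$ with
\begin{equation}\label{e:qk}
    NI\Big(5\kappa+\frac{4N+1}{q}\Big)<\frac\eta2.
\end{equation}
Let $R_1,\dots,R_{I-1}\geq(M+1)I/\kappa$ be integers, to be fixed in Step 4, and set $\rho_1=r$, $\rho_{i+1}=\rho_i/(qR_i)$ and $r^*=\rho_I/q$. The jumps of $L$ are independent, and a jump of type $\sigma$ has the size
\[
    z=\sum_{i=1}^I(a_i+u_i)\frac{\rho_i}{q},\qquad\text{where } a_{w''}=\sigma a_{w'}\text{ for every word }w.
\]
Here the $a_{w'}$ and the $u_i$ are independent, $a_{w'}$ is uniform on $\{0,\dots,q-1\}$, $R_iu_i$ is uniform on $\{0,\dots,R_i-1\}$ for $i<I$, and $u_I$ is uniform on $(0,1)$.

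Rounding to multiples of $r'=r^*/R_I$, $R_I\in\nat$, makes $R_Iu_I$ uniform on $\{0,\dots,R_I-1\}$. Then $a_1,R_1u_1,\dots,a_I,R_Iu_I$ are the digits of $z/r'$ in a mixed base. Add a jump of type $0$ and a jump of type $1$, starting with the least significant digit. At each place, one of the two digits is uniform and independent of the other one and of all less significant digits of both jumps. At the places $a_{w''}$ this is the digit of the type $1$ jump, and elsewhere it is the digit of the type $0$ jump. So the sum is uniform on $r'\Zz/r\Zz$. Both types occur by time $t$ with probability at least $1-2e^{-ct}$. Hence $L$ is an $(r,c)$-mixer.

\medskip\noindent
\emph{Step 3: Flags.} The \emph{content} of register $i$ at $y\in\real$ is
\[
    d_i(y)=\lfloor qy/\rho_i+\tfrac12\rfloor\in\Zz/q\Zz.
\]
The register is \emph{clean} at $y$ if $\dist(qy/\rho_i,\Zz+\frac12)>\kappa$. The \emph{flag} of a word $w$ of level $l$ is \emph{raised} at $y$ if
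\[
    d_{w''}(y)-w_l\,d_{w'}(y)\in q/2+\{-N,\dots,N\}\pmod q.
\]
Let $S$ be the set of all $y$ at which some register is not clean or some flag is raised. It is closed and $r$-periodic. For a jump $z$ we have $qz/\rho_i\in[a_i,a_i+1)$ modulo $q$, so that
\begin{equation}\label{e:carry}
    d_i(y+z)-d_i(y)\in\{a_i,a_i+1\}.
\end{equation}
A uniform point of $[0,r)$ has the same form as a jump, but with all $a_i$ independent and uniform. This gives $|S\cap[0,r]|\leq rI(2\kappa+(2N+3)/q)\leq\eta r$.

Consider the value of $L$ after $n$ jumps, $1\leq n\leq N$. Using the variable $u_i$ of the first jump, we see that $qL/\rho_i$ is within $2\kappa$ of $\Zz+\frac12$ with probability at most $5\kappa$. By \eqref{e:carry}, $d_{w''}(L)-w_ld_{w'}(L)$ differs by at most $N$ from the sum of $(\sigma-w_l)a_{w'}$ over the $n$ jumps. Given the types, this sum is either zero or uniform modulo $q$. Since $q>4N$, the flag of $w$ is raised with probability at most $(4N+1)/q$. In view of \eqref{e:qk}, there is an event $\Omega_0$ with $\Pp(\Omega_0)>1-\eta$ on which we have (i)--(iii) and
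\begin{enumerate}[label=(\roman*),start=4]
\item for all $t\leq1$, no flag is raised at $L_t$, and $\dist(qL_t/\rho_i,\Zz+\frac12)>2\kappa$ for all $i$.
\end{enumerate}

\medskip\noindent
\emph{Step 4: The drift.} Let $1\leq j\leq M$ and let $w$ be a word of level at least $j$. Define $m_{j,w}(y)\in\{0,\dots,q-1\}$ by
\[
    m_{j,w}(y)\equiv
    \begin{cases}
        (w_j-w_{j-1})\,d_{w'}(y),&\text{if the flag of $(w_0,\dots,w_{j-1})$ is raised at $y$},\\
        0,&\text{otherwise}.
    \end{cases}
\]
This depends only on the contents of the registers $i<w''$. Let $\varphi:\real\to[0,1]$ be smooth and $1$-periodic, equal to $0$ near $\Zz+\frac12$, and equal to $1$ at distance at least $\kappa$ from this set. Then
\[
    V_{j,w}(y)=\frac{\rho_{w''}}{q}\,m_{j,w}(y)\prod_{i<w''}\varphi(qy/\rho_i)
\]
is smooth and $r$-periodic, and it vanishes outside $S$. Choose smooth functions $\chi_{j,w}\geq0$ with integral $v$, whose supports are pairwise disjoint intervals $E_{j,w}\subset(g_j,g_j+\gamma)$. Set
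\[
    \beta(s,y)=\sum_{j,w}\chi_{j,w}(s)V_{j,w}(y),\qquad\xi=\sum_w\frac q2\cdot\frac{\rho_{w''}}{q}.
\]
We have $\|V_{j,w}\|_{C^k}\leq c'\rho_{w''}(1+\rho_{w'}^{-k})$, with $c'$ independent of the $R_i$, and $\rho_{w''}=\rho_{w'}/(qR_{w'})$. Choosing $R_1,R_2,\dots$ successively large enough, we achieve $\|\beta\|_{C^k}\leq\eta$.

\medskip\noindent
\emph{Step 5: The action of the drift.} We work on $\Omega_0$, and $Y$ denotes the solution of \eqref{e:block} with $e_1=e_2=0$. Fix a register $i$. Suppose that $y-L_t$ is a sum of at most $(M+1)I$ terms of the form $m\rho_{i'}/q$ with $0\leq m<q$, and that $m$ is an integer whenever $i'\leq i$. A term changes $qy/\rho_i$ by a multiple of $q$ if $i'<i$, by $m$ if $i'=i$, and by less than $1/R_i$ if $i'>i$. By (iv) and the lower bound for $R_i$,
\begin{equation}\label{e:read}
    \text{register $i$ is clean at $y$, and}\quad d_i(y)=d_i(L_t)+\sum_{\text{terms with }i'=i}m.
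\end{equation}
This applies to $y=\xi+L_t$. Assume, inductively, that the clock enters $E_{j,w}$ at time $t_0$ and that each earlier such interval has added one term, with an integer coefficient, to $Y-L$. By \eqref{e:read}, the registers $i<w''$ stay clean and unchanged along the curve
\[
    t\mapsto Y_{t_0}+m_{j,w}(Y_{t_0})\,\frac{\rho_{w''}}q\int_{t_0}^t\chi_{j,w}(C_s)\,ds
\]
while $C_t\in E_{j,w}$. So $V_{j,w}$ is constant near this curve, and the curve is the solution $Y$. Thus the passage through $E_{j,w}$ again adds one term with an integer coefficient. Its net effect on the contents is to add $m_{j,w}(Y_{t_0})$ to register $w''$.

\medskip\noindent
\emph{Step 6: Some flag is always raised.} The gates divide the rest of the line into intervals, which we number $0,\dots,M$ from the left and call \emph{slots}. By (iii), there is a word $w^*$ of level $M$ with two properties: $w_j^*=w_{j-1}^*$ if gate $j$ is not visited, and any jump of $L$ made while the clock is in slot $j$ has type $w_j^*$. We claim that, if $C_t$ is in slot $j$ and $L$ has made $n$ jumps up to time $t$, then
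\begin{equation}\label{e:inv}
    d_{w''}(Y_t)-w_j^*\,d_{w'}(Y_t)\in q/2+\{-n,\dots,n\}\pmod q
\end{equation}
for every initial segment $w$ of $w^*$ of level at least $j$.

For $t=0$ this follows from \eqref{e:read}. A jump of $L$ has type $w^*_j$, so by \eqref{e:carry} it changes the left-hand side by at most one. A jump of the clock does not change the value $w_j^*$. When the clock reaches gate $j$, \eqref{e:inv} for slot $j-1$ says that the flag of $(w_0^*,\dots,w_{j-1}^*)$ is raised. The registers of this word precede all registers on which gate $j$ acts. They therefore stay clean and unchanged throughout the gate. By Step 5, the gate adds $(w_j^*-w_{j-1}^*)d_{w'}$ to $d_{w''}$ for every initial segment $w$ of $w^*$ of level at least $j$. This gives \eqref{e:inv} for slot $j$ and proves the claim.

Consequently, at each of the points $Y_t$ and $Y_{t-}$, $t\leq1$, some word has a raised flag and two clean registers. These points thus form a compact subset of the interior of $S$. By (iv), the finitely many values $L_t$ lie outside the closed set $S$. With Gronwall's lemma we obtain (A) and (B) on $\Omega_0$ for a random $\delta>0$. Since $\Pp(\Omega_0)>1-\eta$, every sufficiently small deterministic $\delta$ works with probability greater than $1-\eta$.
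\end{proof}

\subsection{Superposition of blocks: infinitely many scales}
Put $\eta_n=2^{-n}\eps/3$. In each of the three proofs, step $n$ applies Proposition~\ref{P:block} with $c=n$ and some $\eta\leq\eta_n$. The resulting objects are denoted by $L^n,r_n^*,\xi_n,S_n,\beta_n,\delta_n$. Every newly introduced process is independent of the earlier ones.

\begin{proof}[Proof of Theorem~\ref{T2}.a)]
Start with $r_1=1$ and $K^1=0$. In step $n$ use $r=r_n$, $k=n$ and the clock $t+K_t^n$. Then choose $r_{n+1}$ with $r_n^*/r_{n+1}\in\{2,3,\dots\}$, and let $\bar L^n$ be the rounding of $L^n$ to multiples of $r_{n+1}$. Let $K^{n+1}-K^n$ be a compound Poisson process of rate $1$ with jumps uniform on $[0,r_{n+1}]$. Define
\[
    K=\lim_nK^n,\quad\bar L=\sum_n\bar L^n,\quad Z=(K,\bar L),\quad b=\Big(1,\sum_n\beta_n\Big),\quad x_n=(0,\xi_n).
\]
Clearly $b\in C_b^\infty$. The L\'evy measure of $K$ is infinite and absolutely continuous, so $K$ satisfies \eqref{AC} by \cite[Theorem 27.7]{Sa}. By Lemma~\ref{L:mix} and independence, so does $Z$.

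The numbers $r_m$ and $\|\beta_m\|_\infty$, $m>n$, are chosen after $\delta_n$, and they can be as small as we like. By Markov's inequality we can arrange that, for each $n$, with probability at least $1-\eta_n$,
\begin{equation}\label{e:small}
    (K_1-K_1^n)+(L_1^n-\bar L_1^n)+\sum_{m>n}\big(\bar L_1^m+\xi_m+\|\beta_m\|_\infty\big)\leq\delta_n.
\end{equation}
The processes appearing here are increasing, so the bound holds at all times $t\leq1$. Let $\Omega^*$ be the event that (A), (B) and \eqref{e:small} hold for all $n$. Then $\Pp(\Omega^*)\geq1-\eps$. We work on $\Omega^*$ and for $t\leq1$.

Let $(t+K_t,U_t)$ be the solution which starts at $x_n$ and has the truncated drift $(1,\sum_{m\geq n}\beta_m)$. Note that $\sum_{i<m}\bar L_t^i\in r_m\Zz$ for every $m$. If $m<n$, then \eqref{e:small} shows that $U_t$ is, modulo $r_m$, within $\delta_m$ of $L_t^m$. By (A), $U_t\notin S_m$. The omitted terms $\beta_m$ therefore vanish along this solution, and it coincides with $X^{x_n}$. Moreover, $U_t-\sum_{i<n}\bar L_t^i$ solves equation \eqref{e:block} of step $n$ with errors bounded by $\delta_n$. By (B), $U_t\in S_n$.

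In the same way, $\bar L_t\notin S_m$ for all $m$, and so $X_t^0=(t+K_t,\bar L_t)$. This proves \eqref{e:fail} with $A=\real\times\bigcup_nS_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}.b)]
The leading digits of the position now serve as the clock, and frequent small jumps make it advance. Start with $K^1=0$. In step $n$ choose $v_n>0$, and use $r=k=1$ and the clock $C_t^n=v_nt+K_t^n$. Then choose $r_n\leq1$, subject to $r_{n-1}r_{n-1}^*/r_n\in\{2,3,\dots\}$ if $n\geq2$. Let $\Lambda^n$ be a Poisson process of rate $v_n/r_n$, let $\bar K^n$ be the rounding of $K^n$ to multiples of $r_n$, and set
\[
    \widetilde C^n=\bar K^n+r_n\Lambda^n,\quad K^{n+1}=\widetilde C^n+r_nL^n,\quad b_n(x)=r_n\beta_n(x,x/r_n),\quad x_n=r_n\xi_n.
\]
The process $\widetilde C^n$ takes values in $r_n\Zz$. By the law of large numbers we can take $r_n$ so small that, with probability at least $1-\eta_n$,
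\begin{equation}\label{e:lln}
    \sup_{t\leq1}|\widetilde C_t^n-C_t^n|+r_n(L_1^n+3)\leq\delta_n.
\end{equation}
The rounding in step $n+1$ affects only the jumps of $r_nL^n$, which is an $(r_n,n)$-mixer. If $\sum_nv_n<\infty$, the limit $Z=\lim_nK^n$ is thus the sum of these rounded mixers and of the processes $r_n\Lambda^n$. It satisfies \eqref{AC} by Lemma~\ref{L:mix}. Since $\|b_n\|_{C^1}\leq2\eta_n$, the drift $b=\sum_nb_n$ is in $C_b^1$. Taking $v_m$ and $r_m$, $m>n$, small enough, we also have, with probability at least $1-\eta_n$,
\begin{equation}\label{e:small2}
    \sup_{t\leq1}|Z_t-K_t^{n+1}|+\sum_{m>n}\big(x_m+\|b_m\|_\infty\big)\leq r_n\delta_n.
\end{equation}

With probability at least $1-\eps$, the statements (A), (B), \eqref{e:lln} and \eqref{e:small2} hold for all $n$. On this event let $U$ be the solution from $x_n$ with the drift $\sum_{m\geq n}b_m$. For $m<n$, $(U_t-\widetilde C_t^m)/r_m$ is within $\delta_m$ of $L_t^m$. Hence $U_t\notin r_mS_m$, $b_m(U_t)=0$, and $U=X^{x_n}$ on $[0,1]$. Likewise, $X_t^0=Z_t\notin r_mS_m$ for all $m$. By periodicity, $Y_t=(U_t-\widetilde C_t^n)/r_n$ solves equation \eqref{e:block} of step $n$ with $e_1=U-C^n$ and, by \eqref{e:small2}, with $|e_2|\leq\delta_n$. In particular $|Y_t|\leq L_1^n+3$, and \eqref{e:lln} gives $|e_1|\leq\delta_n$. Now (B) shows that $U_t\in r_nS_n$. We obtain \eqref{e:fail} with $A=\bigcup_nr_nS_n$.
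\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}.c)]
We use the exact clock $C_t=t$, which allows all blocks to be active at once. In the notation of the proof of Proposition~\ref{P:block}, define
\[
    D_t=\int_0^t\beta(s,Y_s)\,ds,\qquad\Theta(t,y)=\sum_{j,w}\I_{E_{j,w}}(t)\,V_{j,w}(y)\int_0^t\chi_{j,w}(s)\,ds.
\]
The function $\Theta$ is $r$-periodic in $y$, and $\Theta(1,\cdot)=0$ by (ii). Away from finitely many exceptional times it is smooth with bounded derivatives. By Step 5, every completed passage through an interval $E_{j,w}$ contributes a multiple of $r^*$ to $D_t$, and $V_{j,w}$ is constant near $Y_t$ for $t\in E_{j,w}$. After decreasing $\delta$, we may therefore add to (A) and (B) the property
\begin{enumerate}[label=(\Alph*),start=3]
\item if $t\leq1$ and $|y-Y_t|\leq\delta$, then $\beta(t,y)=\beta(t,Y_t)$ and $\Theta(t,y)\equiv D_t\pmod{r^*}$.
\end{enumerate}

Repeat the construction of part a) with $K^n=K=0$. Keep the gates of each step away from the exceptional times of the earlier steps, and write $Y^n,D^n,\Theta_n$ for the objects of step $n$. Set $Z=\sum_n\bar L^n$, $x=\sum_n\xi_n$ and
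\begin{gather*}
    \Phi_1(t,y)=y,\qquad\Phi_{n+1}(t,y)=\Phi_n(t,y)-\Theta_n\big(t,\Phi_n(t,y)\big),\\
    b(t,y)=\sum_n\beta_n\big(t,\Phi_n(t,y)\big).
\end{gather*}
The $n$th term of $b$ is in $C_b^\infty$, because $\beta_n$ vanishes near the exceptional times of $\Phi_n$. As $\Phi_n$ is known before step $n$, we can make the $C^n$ norm of this term at most $2^{-n}$. Thus $b\in C_b^\infty$.

With probability at least $1-\eps$, (A)--(C) and \eqref{e:small} hold for all $n$. On this event the process
\[
    U_t^n=\sum_{m\geq n}\big(\xi_m+\bar L_t^m+D_t^m\big),\quad t\leq 1,
\]
stays within $\delta_n$ of $Y^n_t$. We claim that
\begin{equation}\label{e:phase}
    \Phi_n(t,U_t^1)\equiv U_t^n\pmod{r_n}.
\end{equation}
This is trivial for $n=1$. If it holds for $n$, then periodicity and (C) give $\Phi_{n+1}(t,U_t^1)\equiv U_t^n-D_t^n\equiv U_t^{n+1}$ modulo $r_{n+1}$, since $\xi_n+\bar L_t^n\in r_{n+1}\Zz$.

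From \eqref{e:phase} and (C) we get $b(t,U_t^1)=\sum_n\beta_n(t,Y_t^n)=\sum_n\dot D^n_t$. Hence $U^1$ is the solution $X$. By (C) again, $U^n$ solves equation \eqref{e:block} of step $n$ with $e_1=0$ and $|e_2|\leq\delta_n$, and so $U_1^n\in S_n$. Since $\Phi_n(1,y)=y$, \eqref{e:phase} shows that $X_1\in A:=\bigcap_nS_n$. The periodic set $S_n$ has density at most $\eta_n$, and therefore $|A|=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
K.~Alishahi, E.~Salavati: Local coupling property for Markov processes with applications to L\'evy processes. arXiv:1802.09608.

\bibitem{Bi}
J.-M.~Bismut: Martingales, the Malliavin calculus and hypoellipticity under general H\"ormander's conditions. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete} \textbf{56} (1981).

\bibitem{BSW}
B.~B\"ottcher, R.L.~Schilling, J.~Wang: Constructions of coupling processes for L\'evy processes. \emph{Stochastic Process.\ Appl.} \textbf{121} (2011).

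\bibitem{DLS}
Yu.A.~Davydov, M.A.~Lifshits, N.V.~Smorodina: \emph{Local Properties of Distributions of Stochastic Functionals}. Amer.\ Math.\ Soc., Providence 1998.

\bibitem{Ha}
J.~Hawkes: Potential theory of L\'evy processes. \emph{Proc.\ London Math.\ Soc.} \textbf{38} (1979).

\bibitem{Ho}
M.~Hochman: On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann.\ of Math.} \textbf{180} (2014).

\bibitem{KV}
V.A.~Kaimanovich, A.M.~Vershik: Random walks on discrete groups: boundary and entropy. \emph{Ann.\ Probab.} \textbf{11} (1983).

\bibitem{Ku1}
A.M.~Kulik: Stochastic calculus of variations for general L\'evy processes and its applications to jump-type SDE's with non-degenerated drift. arXiv:math/0606427.

\bibitem{Ku2}
A.M.~Kulik: Absolute continuity and convergence in variation for distributions of functionals of Poisson point measure. arXiv:0803.2389.

\bibitem{LSW}
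M.~Liang, R.L.~Schilling, J.~Wang: A unified approach to coupling SDEs driven by L\'evy noise and some applications. \emph{Bernoulli} \textbf{26} (2020); arXiv:1811.08477.

\bibitem{LW}
D.~Luo, J.~Wang: Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. \emph{Stochastic Process.\ Appl.} \textbf{129} (2019).

\bibitem{Mad}
M.~Madiman: On the entropy of sums. \emph{Proc.\ IEEE Information Theory Workshop}, Porto 2008.

\bibitem{Maj}
M.B.~Majka: Coupling and exponential ergodicity for stochastic differential equations driven by L\'evy processes. \emph{Stochastic Process.\ Appl.} \textbf{127} (2017).

\bibitem{NS}
I.~Nourdin, T.~Simon: On the absolute continuity of L\'evy processes with drift. \emph{Ann.\ Probab.} \textbf{34} (2006); arXiv:math/0606783.

\bibitem{Sa}
K.~Sato: \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge 1999.

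\bibitem{Si}
T.~Simon: On the absolute continuity of multidimensional Ornstein--Uhlenbeck processes. \emph{Probab.\ Theory Related Fields} \textbf{151} (2011); arXiv:0908.3736.

\end{thebibliography}

\end{document}
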